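\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rmk}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\fl}{\operatorname{flux}}

\title{Normal all pseudo-Anosov subgroups\\ generated by small powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the powers of a pseudo-Anosov mapping class $f$ whose normal closures are all pseudo-Anosov. If $\ell$ is the translation length of $f$ on the curve graph, the least such power lies between $c/\ell$ and $C(|\chi|+1/\ell)$, where $c$ and $C$ do not depend on the surface. When the symmetries of $f$ present no obstruction and $\ell\ge1$, a power of order $\log|\chi|$ is enough. When $f$ also fixes its prongs, a bounded power is enough. Examples show that the terms $|\chi|$ and $\log|\chi|$ are needed. The proofs use flat structures and unicorn paths.
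\end{abstract}

\noindent\textbf{AMS Classification:} 57K20; 20F65, 20F67\\
\textbf{Keywords:} Mapping class group, pseudo-Anosov, normal closure, curve graph

\section{Introduction}

A subgroup of a mapping class group is \emph{all pseudo-Anosov} if each of its elements other than the identity is pseudo-Anosov. Whether a nontrivial normal subgroup can have this property is a question of Penner, Long and McCarthy \cite{Long}. Whittlesey's Brunnian subgroups \cite{Wh} settled it in genus two and for spheres with at least five punctures. Dahmani, Guirardel and Osin \cite{DGO} then treated all surfaces: every pseudo-Anosov class has a power whose normal closure is free and all pseudo-Anosov. Their exponent depends on the surface through the acylindricity constants of the curve graph, for which Webb \cite{Webb} gave bounds exponential in the complexity. Some power is needed, since many pseudo-Anosov classes normally generate the whole group \cite{LM}. This paper estimates that power from above and below.

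Let $S$ be an orientable surface of genus $g$ with $p$ punctures, where $3g-3+p\ge2$. Write $\chi$ for its Euler characteristic and $M(S)$ for its mapping class group. For a pseudo-Anosov $f\in M(S)$, let $\ell(f)$ be its stable translation length on the curve graph. Let $r(f)$ be the largest period, under $f$, of a prong of its foliations at a singular point or puncture; always $r(f)\le6|\chi|$. Let $E(f)$ be the stabilizer of the unordered pair of projective foliations of $f$. We call $n\ge1$ \emph{admissible} if $\langle f^n\rangle$ is normal in $E(f)$.

\begin{thm}\label{main}
There are constants $c,C>0$, independent of $S$, with the following property. Let $f\in M(S)$ be pseudo-Anosov, let $\ell=\ell(f)$, and let $N$ be the normal closure of $f^n$, where $n\geq 1$.
\begin{enumerate}
\item[\rm(i)] If $N$ is all pseudo-Anosov, then $n$ is admissible and $n\ge c/\ell$.
\item[\rm(ii)] Conversely, $N$ is free and all pseudo-Anosov if $n$ is admissible and
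\[
n\ \ge\ C\min\bigl\{\,r(f)+1/\ell,\ \ (1+1/\ell)\log|\chi|\,\bigr\}.
\]
\item[\rm(iii)] If $f$ acts trivially on $H_1(S;\Z_3)$, then every $n$ is admissible, and the conclusion of {\rm(ii)} also holds for $n\ge C(1+\ell^{-1}\log|\chi|)$.
\end{enumerate}
\end{thm}

By (i), every nontrivial element of every normal all pseudo-Anosov subgroup has translation length at least $c$, whatever the surface. In the whole group the minimum for a closed surface has order $1/g^2$ \cite{GT}. For related questions on translation length and normal closures see \cite{BKSW}.

We prove the lower bound in section four. In sections five and six we give two bounds on the distance for which two pseudo-Anosov axes can run together, and these feed into the small cancellation theorem of \cite{DGO}. Adding a bound on the least admissible exponent, we obtain

\begin{thm}\label{least}
Let $n(f)$ be the least $n\ge1$ such that $f^n$ lies in a normal all pseudo-Anosov subgroup of $M(S)$. There are constants $c,C>0$, independent of $S$, such that every pseudo-Anosov $f$ satisfies
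\[
\frac{c}{\ell(f)}\ \le\ n(f)\ \le\ C\Bigl(|\chi|+\frac1{\ell(f)}\Bigr).
\]
\end{thm}

The examples in section seven show that neither $|\chi|$ in Theorem \ref{least} nor $\log|\chi|$ in Theorem \ref{main}(ii) can be replaced by a function of smaller order.

\section{Background and definitions}

A constant is \emph{absolute} if it depends on neither the surface nor the mapping classes. The constants $c$, $C$ and those implicit in $O(\cdot)$ are absolute, and may change from line to line. A \emph{curve} is a simple closed curve that bounds no disk with at most one puncture. The curve graph is $\CC(S)$, its metric is $d$, and $[x,y]$ is a geodesic. Thus $\ell(f)=\lim d(x,f^nx)/n$, and $d(x,f^nx)\ge n\ell(f)$ for all $x$. The dilatation of $f$ is $\lambda(f)$. For standard facts on mapping class groups see \cite{FM}.

\begin{thm}\label{known}
\begin{enumerate}
\item[\rm(a)] $\CC(S)$ is hyperbolic with an absolute constant \cite{Ao,HPW}. Its loxodromic mapping classes are exactly the pseudo-Anosov ones \cite{MM}.
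\item[\rm(b)] $\ell(f)\ge c/\chi^2$ for every pseudo-Anosov $f$ \cite{GT}.
\item[\rm(c)] $\lambda(f)\ge|\chi|^{c\,\ell(f)}$ for every pseudo-Anosov $f$.
\end{enumerate}
\end{thm}

For (c), Aougab \cite[Theorem 1.2]{Ao} gives $i(x,y)\ge|\chi|^{c(d(x,y)-2)}$ when $d(x,y)\ge3$ and $|\chi|$ is large. For bounded $|\chi|$ this is the usual logarithmic bound on distance. Now use that $i(x,f^nx)$ grows like $\lambda(f)^n$.

\begin{defn}
An \emph{axis} of $f$ is a map $L_f\colon\mathbb R\to\CC(S)$ with $d(L_f(s),L_f(t))=|s-t|+O(1)$ and $d(f^nL_f(t),L_f(t+n\ell(f)))=O(1)$ for all $s,t,n$. Two axes \emph{run together for length $T$} if, after a shift of parameters, they stay within a fixed large absolute distance of each other on $[0,T]$.
\end{defn}

Axes exist by hyperbolicity. Changing the fixed distance changes $T$ only by $O(1)$. In view of Theorem \ref{known}(a), the small cancellation theorem takes the following form.

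\begin{thm}[Dahmani, Guirardel and Osin {\cite[Theorem 5.3, Proposition 6.23]{DGO}}]\label{dgo}
Let $\mathcal R$ be a conjugation invariant family of cyclic subgroups of $M(S)$ generated by pseudo-Anosov classes. Suppose that axes of generators of distinct members run together for length at most $T$, and that all these generators have translation length at least $C(1+T)$. Then $\mathcal R$ generates a free product of some of its members, and this group is all pseudo-Anosov.
\end{thm}

We next recall the flat structure of $f$. Fill in the punctures to get a closed surface $\bar S$. It has a singular Euclidean metric $q$ of area one, in which $f$ stretches horizontally by $\lambda(f)$ and shrinks vertically by the same factor. Let $Z$ consist of the singular points and the punctures. The Euler--Poincar\'e formula gives $|Z|\le2|\chi|$, and shows that at most $6|\chi|$ horizontal prongs issue from $Z$. A \emph{saddle connection} is a straight segment meeting $Z$ exactly in its ends. Its \emph{width} and \emph{height} are both positive.

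Give each puncture the structure of an orbifold point of order two, and let $\widetilde O$ be the orbifold universal cover. All its cone angles are at least $2\pi$, so it is a CAT(0) plane. Finite subgroups of its deck group have order at most two.

Every curve, and every essential arc between punctures, has a \emph{flat representative}, which is a chain of saddle connections or the core of a cylinder. To approximate it, alter $q$ in a rotationally symmetric way near $Z$ to get a complete nonpositively curved metric on $S$. Geodesic representatives in such a metric are simple and pairwise in minimal position, and can be taken to converge to the flat ones as the altered neighborhoods shrink. In particular, flat representatives of disjoint or equal curves cannot cross transversely outside $Z$.

The elements of $E(f)$ that preserve each measured foliation form a finite normal subgroup $A(f)$, and $E(f)/A(f)$ is infinite cyclic or infinite dihedral. The group $A(f)$ acts freely on the horizontal prongs, so $|A(f)|\le6|\chi|$.

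Finally, suppose a surface has a chosen puncture $z$.

\begin{defn}
A \emph{loop} is an oriented essential simple arc with both ends at $z$. The reverse of $x$ is $\bar x$. We regard a loop as a point of the curve graph, up to $O(1)$, by taking an essential boundary component of its regular neighborhood.

For loops $y,x$ in minimal position, a \emph{corner} is an intersection point such that the initial subarcs of $y$ and $x$ ending there meet nowhere else. These two \emph{legs} form a \emph{unicorn}, which we orient to start along $y$. The \emph{unicorn path} $U(y,x)=(w_0,\dots,w_n)$ consists of $y$, then the unicorns in order of increasing $x$--leg, then $\bar x$. We write $\nxt_x(y)=w_1$.
\end{defn}

\begin{lemma}[Hensel, Przytycki and Webb {\cite[Sections 3 and 5]{HPW}}]\label{hpw}
Consecutive terms of $U(y,x)$ are disjoint. If $i\le j\le k$, then $w_j$ is within $O(1)$ of $[w_i,w_k]$. If $i\le n-3$, then $w_{i+1}=\nxt_x(w_i)$.
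\end{lemma}

We also use that \emph{a mapping class fixing two far apart loops is trivial}. Such a class has finite order, so it is a hyperbolic isometry fixing a geodesic pointwise.

\begin{rmk}
For admissible exponents, Theorem \ref{main} determines the threshold up to a constant factor when $\ell\le1/r(f)$, and gives the best bound in terms of $\chi$ when $\ell\ge1$. In between, our bounds can differ by a factor of order $\log|\chi|$. We do not know whether $n\ge C(1/\ell+\log|\chi|)$ always suffices.
\end{rmk}

\section{Preliminary lemmas}

Call a connected finite graph in $\bar S$ \emph{small} if it lies in an open disk with at most one puncture.

\begin{lemma}\label{small}
If a connected graph is not small, then its regular neighborhood contains a curve that runs over each edge at most twice.
\end{lemma}

\begin{proof}
Make the punctures on the graph into vertices. Build the graph one edge at a time, keeping it connected, and stop when it first fails to be small. Just before this, its neighborhood with the holes filled in is a disk with at most one puncture. The last edge turns that into a twice punctured disk or an annulus with at most one puncture. One boundary component is essential, since otherwise $S$ would be a sphere with at most three punctures.
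\end{proof}

For example, suppose a horizontal segment $H$ meets a vertical segment $J$ twice in the same direction. The resulting closed path can be made transverse to the vertical foliation, so no power of it closes up in $\widetilde O$. Hence \emph{$H\cup J$ is not small}.

The next lemma is a simple form of the wide annulus lemma of Masur and Minsky \cite{MM}. Put $\epsilon=1/(20|\chi|)$.

\begin{lemma}\label{thin}
Some curve misses the $\epsilon$--neighborhood of $Z$.
\end{lemma}

\begin{proof}
Choose $\epsilon'\in(\epsilon,2\epsilon)$ so that the $\epsilon'$--neighborhood of $Z$ is a subsurface. Its area is at most $3\pi|\chi|\epsilon'^2$ and its boundary has length at most $6\pi|\chi|\epsilon'$. Suppose its complement contains no curve. Then each complementary component lies in a disk with at most one puncture, bounded by one of its own boundary components. By the isoperimetric inequality in $\widetilde O$, such a disk of perimeter $l$ has area at most $l^2/2\pi$. So the total area is at most $3\pi|\chi|\epsilon'^2+18\pi\chi^2\epsilon'^2<1$, a contradiction.
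\end{proof}

\begin{lemma}\label{cross}
Let $h$ be a positive power of $f$, with dilatation $\mu$, such that $d(x,hx)\ge3$ for every curve $x$. Put $\eta=1/(20000\chi^2\mu)$ and $K=100/\eta$. Then $\bar S-Z$ contains an embedded Euclidean disk of radius $2\eta$. If $H$ is a horizontal and $V$ a vertical segment in $\bar S-Z$, both of length at least $K$, then $V$ meets $H\cup hH$.
\end{lemma}

\begin{proof}
Put $s=\epsilon/\mu=1000|\chi|\eta$. A curve shorter than $s$ could be homotoped, without lengthening it, to pass through $Z$. It and its image would then both miss the curve of Lemma \ref{thin}. So there is no such curve, and by Lemma \ref{small} every connected graph of length less than $s/2$ is small.

A point at distance at least $2\eta$ from $Z$ is the center of an embedded open disk of radius $2\eta$, since a self-overlap would give a cylinder curve shorter than $s$.

Take a piece of $H$ of length $s/4$, and three of its points within $2\eta$ of some $v\in Z$. Joining them to $v$ gives a small graph, whose lift to $\widetilde O$ contains at most two preimages of $v$. So two of the three points are within $4\eta$ of each other along $H$. Therefore the part of the piece within $2\eta$ of $Z$ has length at most $8\eta|Z|\le0.016s$. It follows that at least half of $H$ is at distance at least $2\eta$ from $Z$, and at distance at least $1$ along $H$ from its ends.

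The vertical segments of length $\eta/10$ centered at those points sweep out area at least $5$, counted with multiplicity. So three of them share a point, and two of the three passes of $H$ go in the same direction. We obtain a vertical segment $J$ of length at most $\eta/10$ such that $H\cup J$ is not small. It can be slid horizontally by up to $\eta$ either way, inside an embedded disk. Slide it so that $J\cup hJ$ misses $V$; only finitely many positions are excluded.

In the same way there is a horizontal segment $J'$, free to slide vertically through a range of length $2\eta$, such that $V\cup J'$ is not small. As $J\cup hJ$ has length at most $\eta/5$, we can make $J'$ miss $J\cup hJ\cup H\cup hH$. If $V$ missed $H\cup hH$, then $V\cup J'$ would be disjoint from both $H\cup J$ and its image. Lemma \ref{small} would then give a curve $x$ with $d(x,hx)\le2$.
\end{proof}

The last lemma of this section lets us puncture a closed surface without changing distances. Let $S$ be closed, and write $d_z$ for distance in $\CC(S-z)$. Forgetting $z$ does not increase distances. Given nonisotopic curves $a,b$ in minimal position, the \emph{index} of a complementary region is its Euler characteristic minus a quarter of its number of corners. We call $(a,b,z)$ a \emph{marked pair} if $z$ lies in a region of negative index. The indices are nonpositive multiples of $\frac12$ with sum $\chi$, so there are between $1$ and $2|\chi|$ such regions.

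\begin{lemma}\label{lift}
Let $(a,b,z)$ be a marked pair and let $a=a_0,\dots,a_k$ be a path in $\CC(S)$ avoiding $b$. The $a_i$ have representatives, consecutive ones disjoint, such that each $(a_i,b,z)$ is a marked pair. Consequently $d_z(a,b)=d(a,b)$.
\end{lemma}

\begin{proof}
Realize $a_1$ disjoint from $a$ and in minimal position with $b$. No region of $a\cup a_1\cup b$ has positive index, and index is additive under cutting. So the region of $a\cup b$ containing $z$ has a subregion of negative index. Isotope $a_1$ inside the former so that $z$ lies in the latter. The region of $a_1\cup b$ containing $z$ then has negative index. Continue by induction. For the last statement, take a geodesic from $a$ to $b$ and omit its last vertex.
\end{proof}

Here is the source of marked pairs that we need. Let $\zeta$ be the core of a cylinder of $q$, which exists by \cite{Mas}. For $N\geq1$ the curves $f^N\zeta$ and $f^{-N}\zeta$ are straight, with different slopes. By Gauss--Bonnet, a complementary region has negative index exactly when it contains a point of $Z$. So $(f^N\zeta,f^{-N}\zeta,z)$ is a marked pair for each $z\in Z$. In particular, if $f^k$ fixes $z$, its translation length on $\CC(S-z)$ is $k\ell(f)$.

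\section{Elements of normal all pseudo-Anosov subgroups are not short}

\begin{thm}\label{lower}
Let $h$ be pseudo-Anosov, with $d(x,hx)\ge3$ and $d(x,h^2x)\ge3$ for every curve $x$. Then $\ell(h)\ge c$.
\end{thm}

By Theorem \ref{known}(b) we may assume $|\chi|\ge40000$. We work in the flat structure of $h$, and write $\lambda=\lambda(h)$. The first step follows Farb, Leininger and Margalit \cite{FLM}.

\begin{claim}
$\lambda\ge|\chi|/200$. Hence $\lambda\ge200$ and $\lambda^2\ge|\chi|$.
\end{claim}

\begin{proof}
Let $s$ be the infimum of the lengths of curves. Realize a nearly shortest curve $x$ and its image in minimal position, with lengths at most $2s$ and $2\lambda s$. They fill, so they cross $n\ge|\chi|$ times. Some arc of $hx$ of length at most $80\lambda s/n$ contains $40$ crossings. Twenty of these have the same sign, and two of the twenty are within $s/10$ along $x$.

Join these two along $x$ and along $hx$. In the hyperbolic universal cover of $S$, the resulting deck transformation maps a half-plane bounded by a lift of $x$ strictly inside itself, so it is hyperbolic. Thus the union of the two arcs is not small. Lemma \ref{small} gives $80\lambda s/n+s/10\ge s/2$, so $n\le200\lambda$.
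\end{proof}

In Lemma \ref{cross} we now have $\eta\ge\lambda^{-7}$ for $h$, and $K\le\lambda^9$ for both $h$ and $h^2$. Choose a square $B$ with horizontal and vertical sides of length $2\lambda^{-8}$, such that the concentric square $4B$ is embedded and misses $Z$. Put $B_j=h^jB$.

\begin{claim}
$B_i$ meets $B_j$ whenever $j-i\ge39^2$. The flat representative of any curve meets at least one of any $39$ consecutive $B_j$.
\end{claim}

\begin{proof}
Say that $B_j$ \emph{crosses} $B_i$ if they have lifts whose intersection is a rectangle with the full width of $B_i$ and the full height of $B_j$. This relation is transitive. So the set $\Sigma$ of $j\ge1$ for which $B_j$ crosses $B_0$ is closed under addition.

Let $H$ and $V$ be the central horizontal and vertical segments of $\frac12B$. If $j\geq1$ and $h^jH$ meets $V$, then $j\in\Sigma$, because $\lambda\ge3$. Both $h^{18}H$ and $h^{-18}V$ have length $\lambda^{10}$. So for $j\ge36$, Lemma \ref{cross} shows that $\Sigma$ contains one of $j,j+1$ and one of $j,j+2$. Thus $\Sigma$ contains two consecutive integers between $36$ and $39$, and hence every integer from $39^2$ on.

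Now apply Lemma \ref{cross} to five disjoint pieces of $h^{18}H$. For $a=36$ or $a=37$, the segment $h^aH$ meets $V$ three times, so $X=V\cup h^aH$ is not small. A curve near $X$ fills with its image. Therefore every flat representative meets $h^iX\cup h^{i+1}X$, for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
If the flat representative of a curve $w$ meets $B_j$, it contains a straight chord of $4B_j$ that meets $B_j$. Call the chord \emph{shallow} if its image under $h^{-j}$ has slope at most $1$ in absolute value, and \emph{steep} otherwise. Only finitely many slopes occur in $w$, and none is $0$ or $\infty$. So there is a largest $j$ at which $w$ has a shallow chord; call it $\tau(w)$. Then $\tau(hw)=\tau(w)+1$.

Let $w'$ be disjoint from $w$. By Claim 2, $w$ has a steep chord at some $i\le\tau(w)+39$. Suppose $w'$ has a shallow chord at some $j\ge i+39^2$. Develop $4B_i$ and $4B_j$ into the plane about a point of $B_i\cap B_j$. Rescale the coordinates so that $B_i$ has sides $2$, and put $\mu=\lambda^{j-i}>5$. The steep chord spans $|y|\le1$ within $|x|\le5$. The shallow chord spans $|x|\le\mu$ within $|y|\le5/\mu$. So they cross, which is impossible.

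Thus $\tau$ changes by at most $39+39^2=1560$ along each edge of $\CC(S)$, and $\ell(h)\ge1/1560$.
\end{proof}

\section{Axes that run together and periodic unicorn paths}

\begin{thm}\label{overlap}
Let $f$ and $f'$ be pseudo-Anosov. If their axes run together for length
\[
C\bigl(1+r(f)\ell(f)+r(f')\ell(f')\bigr),
\]
then they have the same pair of projective foliations.
\end{thm}

The usual argument for such a bound counts commutators using acylindricity; see \cite{Fuj}. We instead find one unicorn path on which small powers of $f$ and $f'$ both act exactly as shifts.

Write $\lambda,\ell,r$ for the invariants of $f$, and put
\[
\Lambda=\lambda^{r+1/\ell},\qquad \Delta=1+r\ell=\ell\log_\lambda\Lambda .
\]
We write $a\preceq b$ if $a\le\Lambda^Cb$, and $a\asymp b$ if $a\preceq b\preceq a$. By Theorem \ref{known}(c) we have $2\le|\chi|\preceq1$. So this notation absorbs absolute constants and bounded powers of $|\chi|$.

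\begin{lemma}\label{area}
There is $m\asymp1$ such that the width times the height of every saddle connection is at least $m$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a saddle connection, and put $\sigma_j=f^j\sigma$. We first show that some component of $G=\sigma_0\cup\dots\cup\sigma_{4r-1}$ is not small.

Suppose otherwise. Let $W$ be the union of the orbits of the ends of $\sigma$, so $|W|\le2r$. For $0\le j\le4r$, partition the preimage of $W$ in $\widetilde O$ into the classes joined by lifts of $\sigma_0,\dots,\sigma_{j-1}$. The classes are finite. Choosing a lift $\tilde v$ of each $v$, put
\[
m_j=\sum_{v\in W}\frac1{|\mathrm{Stab}(\tilde v)|\cdot|\text{class of }\tilde v|}.
\]
This is the sum of $1/|\mathrm{Stab}|$ over the deck group orbits of classes. So it is a positive multiple of $\frac12$, at most $2r$. It decreases whenever the partition changes. Hence the partitions for some $j$ and $j+1$ agree, and a lift of $f$ maps their classes into classes. The ends of a lift of $\sigma_n$ then lie in one class for every $n\geq0$. But the classes have bounded diameter, while these lifts are geodesics of unbounded length. This is a contradiction.

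Let $J=\lfloor2/\ell\rfloor+1$, so that every curve fills with its $f^J$--image. The curve of Lemma \ref{thin} must meet $G\cup f^JG$. So some $\sigma_j$ with $0\le j\le4r+J$ has length at least $\epsilon$. We may have replaced $\sigma$ by an iterate whose width $w$ and height $h$ satisfy $1\le w/h\le\lambda^2$. Then $\epsilon\le2\lambda^{4r+J+1}\sqrt{wh}$, and so $wh\succeq1$.
\end{proof}

Fix $z\in Z$, taking it to be a puncture if $S$ has any. Put $S'=S$ in that case, and $S'=S-z$ otherwise. Choose $1\le k\le r$ so that $u=f^k$ fixes $z$ and all prongs at $z$. We regard $u$ as an element of $M(S')$, where its translation length is $k\ell\le\Delta$. In the next four lemmas, distances are taken in $\CC(S')$.

Let $\alpha$ be a horizontal and $\beta$ a vertical prong at $z$, continued as infinite rays and parametrized by length. Corners $\alpha(s)=\beta(t)$ are defined as for loops. They give \emph{flat unicorns}, which we orient to start along $\beta$.

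\begin{lemma}\label{corners}
Ordered by $s$, the flat unicorns of $(\alpha,\beta)$ form a bi-infinite sequence on which $u$ acts as a shift. Every corner has $st\asymp1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{cross} to the least positive power $h$ of $u$ with $\ell(h)>2$, taking $H=\alpha[1,K+1]$ and $V=\beta[1,K+1]$. This gives a crossing, hence a corner, with $st\preceq1$. Each bounded range of $(s,t)$ contains finitely many crossings, and $u$ acts by $(s,t)\mapsto(\lambda^ks,\lambda^{-k}t)$. This proves the first statement.

Every corner lies between two consecutive translates of the one just found, so it has $st\preceq1$. Conversely, a flat unicorn lifts to a path between distinct points of $\widetilde O$ over $z$. The geodesic between them has total width at most $s$ and total height at most $t$, so $st\ge m$.
\end{proof}

For a loop $x$, let $\kappa(x)=\sqrt{w/h}$, where $w$ and $h$ are the width and height of the first saddle connection of its flat representative. Thus $\kappa(ux)=\lambda^k\kappa(x)$. We say $x$ \emph{starts next to} a prong if that saddle connection starts in a quadrant bounded by the prong.

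\begin{lemma}\label{box}
Let $x$ start next to $\alpha$ and $y$ next to $\beta$, with $\kappa(x)\ge4\kappa(y)$. Put $s_0=\frac14\sqrt m\,\kappa(x)$ and $t_0=\frac14\sqrt m/\kappa(y)$. The flat unicorns of $(\alpha,\beta)$ with $s\le s_0$ and $t\le t_0$ occur, in order, as consecutive terms of $U(y,x)$.
\end{lemma}

\begin{proof}
Put $\theta=\kappa(x)^{-2}$ and $\theta'=\kappa(y)^2$. For $0\le\tau\le1$, let $A_\tau$ be the straight segment from $z$, in the quadrant of $x$, of width $2s_0$ and height $2s_0\tau\theta$. Let $B_\tau$ be the one in the quadrant of $y$ of height $2t_0$ and width $2t_0\tau\theta'$. For both, width times height is at most $m/4$. By Lemma \ref{area} they meet $Z$ only at their initial point. They are embedded, and transverse to each other.

A crossing $(s,t)$ at $\tau=0$ moves continuously with $\tau$. Its width parameter on $A_\tau$ and its height parameter on $B_\tau$ satisfy
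\[
s_\tau=s\pm\tau\theta't_\tau,\qquad t_\tau=t\pm\tau\theta s_\tau .
\]
We have $2t_0\theta'\le s_0/2$ and $2s_0\theta\le t_0/2$. So a crossing with $s\le s_0$ and $t\le t_0$ survives until $\tau=1$.

Cut $A_\tau$ at the last of the corners in the statement, and $B_\tau$ at the first. Crossings cannot pass one another, as both segments are embedded. So the union of the two cut segments moves by an isotopy, and our corners remain consecutive corners with the same unicorns.

Finally, use the approximating metrics of section two on $S'$. They give representatives of $x$ and $y$ in minimal position that begin with straight segments arbitrarily close to $A_1$ and $B_1$.
\end{proof}

\begin{lemma}\label{clock}
The axis $L_u$ can be parametrized so that:
\begin{enumerate}
\item[\rm(a)] each flat unicorn at $z$ with horizontal leg $s$ is within $O(1)$ of $L_u$, and within $O(\Delta)$ of $L_u(\ell\log_\lambda s)$;
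\item[\rm(b)] each loop $x$ within $O(1)$ of $L_u$ is within $O(\Delta)$ of $L_u(\ell\log_\lambda\kappa(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a flat unicorn of $(\alpha,\beta)$. Its legs and its flat representative form a right triangle in the completed universal cover of $S'$, which is CAT(0). So $\gamma$ starts next to $\beta$, and $\bar\gamma$ starts next to $\alpha$. By Lemma \ref{box}, any finite block of the sequence is a subpath of $U(u^{-N}\gamma,u^N\bar\gamma)$ for large $N$.

By Lemma \ref{hpw}, $\gamma$ is within $O(1)$ of every $[u^{-j}\gamma,u^j\gamma]$, and hence of $L_u$. Also, the terms between $\gamma$ and $u\gamma$ are within $O(1)$ of $[\gamma,u\gamma]$. This proves (a) for the pair $(\alpha,\beta)$, with a parametrization that may depend on the pair.

Now follow two vertical prongs $\beta,\beta'$ to their first points on $\alpha(0,1]$. We get flat unicorns with $\lambda^{-k}\le s\le1$ that can be made to meet at most once. So the parametrizations for $(\alpha,\beta)$ and $(\alpha,\beta')$ differ by $O(\Delta)$. Since $st\asymp1$, the same argument lets us change $\alpha$. This proves (a).

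For (b), let $x$ start between $\alpha$ and $\beta$, and take $\gamma$ as above. For large $N$, Lemmas \ref{corners} and \ref{box} give flat unicorns with $s\asymp\kappa(x)$ in both $U(u^{-N}\gamma,x)$ and $U(x,u^N\bar\gamma)$. By Lemma \ref{hpw}, the first is behind $x$ on the axis and the second is ahead of $x$, up to $O(1)$. Now apply (a) to both.
\end{proof}

\begin{lemma}\label{shift}
Let $y$ and $x$ be loops within $O(1)$ of $L_u$, with $y$ behind $x$, and write $U(y,x)=(w_i)$. There is an integer $\nu$ such that $uw_i=w_{i+\nu}$ whenever $w_i$ is at distance at least $C\Delta$ from both $x$ and $y$.
\end{lemma}

\begin{proof}
We may assume that $d(x,y)$ exceeds a large multiple of $\Delta$, as otherwise no term qualifies. By Lemma \ref{clock}(b), $\kappa(x)/\kappa(y)$ then exceeds a large power of $\Lambda$. Choose $\alpha$ next to $x$ and $\beta$ next to $y$. Lemma \ref{box} gives a subpath of flat unicorns, in which $s$ runs from a value $\asymp\kappa(y)$ to a value $\asymp\kappa(x)$.

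Delete its last period under $u$. On what remains, $u$ shifts the index by a constant. The ends of what remains are within $O(\Delta)$ of $y$ and $x$, by Lemma \ref{clock}. By Lemma \ref{hpw}, so are all the terms outside it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{overlap}]
We use primes for the objects attached to $f'$. Let the axes run together for length $T$.

Suppose first that $S$ has a puncture $z$, and define $u$ and $u'$ using this $z$. Take loops $y,x$ at the two ends of the common stretch, and apply Lemma \ref{shift} to both $u$ and $u'$. Each of them moves the terms of $U(y,x)$ by $O(\Delta+\Delta')$. So every term at distance at least $C(\Delta+\Delta')$ from the ends satisfies
\[
uu'w_i=w_{i+\nu+\nu'}=u'uw_i .
\]
Two such terms are far apart, so $u$ and $u'$ commute. The conclusion follows.

Now let $S$ be closed. It is enough to isotope $q'$ so that it shares a singular point $z$ with $q$, in such a way that the axes of $u$ and $u'$ in $\CC(S-z)$ run together for length $T-O(1)$. The previous paragraph then applies.

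Let $\zeta,\zeta'$ be cylinder cores of $q,q'$, and let $N$ be a large multiple of all the prong periods. Put
\[
a=f^N\zeta,\quad b=f^{-N}\zeta,\quad a'=f'^N\zeta',\quad b'=f'^{-N}\zeta'.
\]
The geodesics $[b,a]$ and $[b',a']$ run together for length $T-O(1)$, at a distance from their ends that tends to infinity with $N$.

Choose $z\in Z$. Starting from $(a,b,z)$, apply Lemma \ref{lift} along $[a,a']$ and then along $[b,b']$. We reach a marked pair in the classes of $a'$ and $b'$. Minimal position is unique up to isotopy, so we can isotope $q'$ until this pair is $(a',b')$ itself. The region containing $z$ has negative index, so it contains a singular point of $q'$. A further isotopy inside that region moves this point to $z$.

By Lemma \ref{lift}, $d_z$ and $d$ agree on the five pairs $(a,b)$, $(a',b)$, $(a',b')$, $(a,a')$, $(b,b')$. The sum $d(a,a')+d(b,b')$ is smaller than $d(a,b)+d(a',b')$ by at least $2T-O(1)$. So the four point condition determines the sixth distance up to $O(1)$ in both graphs. The four points therefore have the same approximating tree in $\CC(S-z)$ as in $\CC(S)$, and the two geodesics run together there as well, far from their ends.

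These geodesics follow $L_u$ and $L_{u'}$ except near their ends. The length of the exceptional parts depends on which singular point of $q'$ was used, but not on $N$. Taking $N$ large finishes the proof.
\end{proof}

\section{Axes that run together and finite subgroups}

\begin{thm}\label{log}
Let $f$ be pseudo-Anosov, let $\ell=\ell(f)$, and let $f'$ be conjugate to $f^{\pm1}$. If their axes run together for length $C(1+\ell)\log|\chi|$, then they have the same pair of projective foliations. If $f$ lies in a torsion free normal subgroup, length $C(\ell+\log|\chi|)$ is enough.
\end{thm}

We will show that certain commutators generate a finite group. This needs a count, and any bound polynomial in $\chi$ will do.

\begin{lemma}\label{count}
For each $D$ there is $K$, independent of $S$, with the following property. If $d(a,b)\ge K$, then at most $K|\chi|^5$ mapping classes move both $a$ and $b$ by at most $D$.
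\end{lemma}

The proof rests on the following claim about loops at a puncture. In it, $C_0$ is a large absolute constant.

\begin{claim}
Let $\mathcal X$ be a finite set of loops within $D$ of $x_0\in\mathcal X$. Let $e$ be a unicorn in $U(y,x_0)$ with $d(e,x_0)\ge D+C_0$. Then $\mathcal X$ splits into $O(|\chi|)$ classes such that, for $x,x'$ in one class:
\begin{enumerate}
\item[\rm(a)] $U(y,x)$ and $U(y,x')$ have a common term disjoint from $e$;
\item[\rm(b)] $\nxt_x(w)=\nxt_{x'}(w)$ for every loop $w$ with $d(e,[y,w])\ge C_0$.
\end{enumerate}
\end{claim}

\begin{proof}
Put all loops in minimal position, and let $I$ be the $y$--leg of $e$, slightly extended. For a loop $x$, let $x_I$ be its initial subarc up to its first point on $I$, or all of $x$ if there is none. Let $\pi(x)\in U(y,x)$ be the corresponding term, so that $\pi(x_0)=e$.

If $x_I$ and $x'_I$ do not cross, then $\pi(x)$ and $\pi(x')$ can be made disjoint. If they cross, follow $x'$ to its first point on $x_I$. This gives a term of $U(x,x')$ disjoint from $\pi(x)$. For $x,x'\in\mathcal X$, the second case forces $d(\pi(x),x_0)\le D+O(1)$. Taking $x=x_0$ shows that every $\pi(x')$ is disjoint from $e$. It follows that no two of the arcs $x_I$, for $x\in\mathcal X$, cross, and that all of them end on $I$.

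Put two loops in one class if their arcs, together with a segment of one side of $I$, bound a triangle with apex at the puncture in the surface cut along $I$. By Euler characteristic there are $O(|\chi|)$ classes. The map $\pi$ is constant on each, which gives (a).

For (b), we show that some subarc of $w$ crosses the triangle from side to side. If $w$ is $y$ or $\bar y$, the base is such an arc. Otherwise $\pi(w)$ is far from $e$ by Lemma \ref{hpw}, so $w_I$ crosses both $x_I$ and $x'_I$. There are no bigons or half-bigons, and $w_I$ meets the base at most at its end. So it contains such an arc. The arc of $w$ nearest the apex then also joins the two sides. Its ends are the points where $x$ and $x'$ first meet $w$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
It suffices to prove a bound of order $\chi^4$ for mapping classes that fix a puncture $z$. If $S$ has punctures, this is because the stabilizer of $z$ has index $O(|\chi|)$. If $S$ is closed, choose a point $z_i$ in each region of $a\cup b$ of negative index, and put $z=z_1$. By Lemma \ref{lift}, each $h$ being counted has a representative that carries $z$ to some $z_i$, with $d_{z_i}(ha,a)\le D$ and $d_{z_i}(hb,b)\le D$. Two classes with the same $i$ differ by an element of $M(S-z)$ that moves $a$ and $b$ by at most $2D$.

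So let $a,b$ be loops, and let $\mathcal S$ be a finite set of classes that fix $z$ and move $a,b$ by at most $D$. Here ``near'' means within a distance that depends only on $D$, and we take $d(a,b)$ much larger than all such distances.

Apply Claim 3(b) with $y=b$, $x_0=a$ and $e$ near $a$. The loops $ha$ fall into $O(|\chi|)$ classes. If $x$ represents the class of $ha$, then $U(hb,ha)$ and $U(hb,x)$ agree until they come near $a$, by Lemma \ref{hpw}. Next apply Claim 3(a) with $y=x$, $x_0=b$ and $e$ near $b$. The loops $hb$ fall into $O(|\chi|)$ classes, and on each class the paths $U(hb,x)$ share a term near $b$. They agree from that term until they come near $a$.

We thus have $\mathcal S'\subset\mathcal S$ with $|\mathcal S|\le C\chi^2|\mathcal S'|$, and a sequence $P=(w_i)$ from near $b$ to near $a$ that is a subpath of $hU(b,a)$ for every $h\in\mathcal S'$. Take a subpath $Q$ of $U(b,a)$, still with ends near $b$ and $a$, but short enough that $hQ\subset P$ for all these $h$. Each $h$ sends the $j$th term of $Q$ to $w_{j+\nu(h)}$. The offsets $\nu(h)$ are distinct, since only the identity fixes $Q$.

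Suppose $n=|\mathcal S'|\ge2$. Let $\nu=\nu(h')-\nu(h)$ be the least positive difference of offsets. Then $\phi=h'h^{-1}$ shifts the terms of $hQ$ by $\nu$. Take a term of $Q$ near the midpoint of $[b,a]$, and let $w_i$ be its image under the element of least offset. Its image under the element of greatest offset is near $w_i$, and has index at least $i+(n-1)\nu$. By Lemma \ref{hpw}, $\phi^{n-1}w_i$ is near $w_i$.

The iterates $\phi^jw_i$ run along $hQ$ in bounded steps, in both directions. So for some $j$ the loop $w_i$ is within $O(1)$ of $[\phi^{-j}w_i,\phi^jw_i]$ and far from both ends. Hence $\phi$ is loxodromic. Theorem \ref{known}(b) now bounds $n$ by a multiple of $\chi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
Let $k$ be least with $2^k>42|\chi|$, or let $k=1$ in the torsion free case. Put $R=200k(\ell+C_0)$, with $C_0$ a large absolute constant. We may assume that the axes run together along $L[-T,T]$, where $L=L_f$ and $T\ge C(R+\log|\chi|)$. Put $o=L(0)$. Each of $f^{\pm1},f'^{\pm1}$ moves every point of this segment by at most $\ell+C_0$.

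Let $\Gamma$ be the set of mapping classes given by words in $f^{\pm1},f'^{\pm1}$ all of whose prefixes move $o$ by at most $R$. We first show that $\Gamma$ is finite.

Let $w$ be such a word, of length at most $M$. The images of $L(T)$ under its prefixes form a chain with steps at most $\ell+C_0$, at distance at least $T-R-O(1)$ from $o$. So the Gromov product at $o$ of $L(T)$ and $wL(T)$ is at least $T-2R-O(\log M)$. The same holds for $L(-T)$. Take $M=C_1R|\chi|^5$, with $C_1$ a large absolute constant. If $C$ is large enough, both products exceed $10R$. So there is a number $\tau(w)$, with $\tau(1)=0$ and $|\tau(w)|\le R+O(1)$, such that
\[
d\bigl(wL(t),L(t+\tau(w))\bigr)=O(1)\qquad\text{for }|t|\le5R .
\]
Two such classes whose values of $\tau$ differ by at most $1$ differ by a class that moves $L(\pm R)$ by $O(1)$. By Lemma \ref{count}, these words represent fewer than $M$ classes. Hence some length up to $M$ contributes no new class, and then no greater length does. So $\Gamma$ is finite and $\tau$ is defined on all of it.

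The function $\tau$ is additive only up to $O(1)$, so we replace it by an exact count. Call a word $s$ \emph{short} if all its prefixes move $o$ by at most $R/10$. Let $\theta(w)$ be $1$ if $\tau(w)\ge0$ and $0$ otherwise, and define
\[
\fl(s)=\sum_{w\in\Gamma,\ |\tau(w)|\le R/2}\bigl(\theta(ws)-\theta(w)\bigr).
\]
In this sum $ws\in\Gamma$ and $\tau(ws)=\tau(w)+\tau(s)+O(1)$. Every element of $\Gamma$ with $|\tau|\le R/5$ occurs as $ws$, because the prefixes of $s^{-1}$ move $o$ by at most $R/5$. So $\fl(st)=\fl(s)+\fl(t)$ whenever $t$ is a letter and $st$ is short. Thus a short word with zero exponent sums has zero flux.

On the other hand, if $|\tau(s)|$ exceeds an absolute constant, then the terms of the sum have one sign, and the term $w=s^{-1}$ or $w=1$ is nonzero. So a short word with zero exponent sums moves $o$ by $O(1)$.

Put $\sigma_i=f^i[f,f']f^{-i}$ for $0\le i\le k$. The prefixes of $\sigma_i^{\pm1}$ move $o$ by at most $R/20$. By induction, every product of the $\sigma_i^{\pm1}$ is a short word and moves $o$ by $O(1)$. So the groups $A_j=\langle\sigma_0,\dots,\sigma_j\rangle$, for $j\le k$, lie in $\Gamma$ and are finite.

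In the torsion free case this gives $[f,f']=1$. In general, a finite subgroup of $M(S)$ has order at most $42|\chi|$, by Nielsen realization and the Hurwitz bound. So $A_j=A_{j+1}$ for some $j<k$, and $f$ normalizes $A_j$. A power of $f$ then commutes with $[f,f']$, so $[f,f']\in E(f)$. Therefore $f'ff'^{-1}\in E(f)$, and hence $f'\in E(f)$.
\end{proof}

\section{Normal closures and sharpness}

\begin{proof}[Proof of Theorem \ref{main}]
For $e\in E(f)$, one of the two elements $ef^ne^{-1}f^{\mp n}$ lies in $A(f)\cap N$. So $n$ is admissible whenever $N$ is torsion free. This applies in (i), and also in (iii), since the kernel of the action on $H_1(S;\Z_3)$ is torsion free.

Suppose $N$ is all pseudo-Anosov, and let $1\ne h\in N$. For any curve $x$ with Dehn twist $T_x$, the commutator $[T_x,h]=T_xT_{hx}^{-1}$ is a nontrivial element of $N$, as in \cite{LM}. It would fix a curve if $d(x,hx)\le2$. So Theorem \ref{lower} applies to $f^n$, and $n\ell\ge c$. This proves (i).

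If $n$ is admissible, distinct conjugates of $\langle f^n\rangle$ have distinct pairs of foliations. By Theorems \ref{overlap} and \ref{log}, their axes run together for length at most
\[
C\min\{1+r(f)\ell,\ (1+\ell)\log|\chi|\},
\]
and in case (iii) also for length at most $C(\ell+\log|\chi|)$. Their generators have translation length $n\ell$. Theorem \ref{dgo} now gives (ii) and (iii).
\end{proof}

For Theorem \ref{least} we use a result of Bors \cite{Bors}, which depends on the classification of finite simple groups: if $K$ is a finite group, $a\in K$ and $\phi\in\mathrm{Aut}(K)$, then the permutation $y\mapsto a\phi(y)$ has order at most $|K|$.

\begin{lemma}\label{adm}
Some $n\le|A(f)|$ is admissible.
\end{lemma}

\begin{proof}
Write $A=A(f)$, and let $\phi$ be conjugation by $f$ on $A$, of order $n_1$. Let $B$ be the group of central elements of $A$ fixed by $\phi$, and let $b\in B$ have the largest order $n_2$. The element $f^{n_1}$ is central in $A\langle f\rangle$, which is normal in $E(f)$. So its conjugates in $E(f)$ lie in $f^{\pm n_1}B$, and $n_1n_2$ is admissible.

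Let $j$ be the order of $\phi$ on $\bar A=A/\langle b\rangle$. Then $\phi^j(x)=x\psi(x)$ for a $\phi$--invariant homomorphism $\psi\colon\bar A\to\langle b\rangle$, and $n_1=j\,|\mathrm{im}\,\psi|$. Take a coset of $K=\ker\psi$ that generates $\bar A/K$. It generates $\bar A$ and is invariant under $\phi$, so $\phi$ permutes it with order $j$. By Bors's theorem $j\le|K|$. Hence $n_1\le|\bar A|$ and $n_1n_2\le|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{least}]
The lower bound is Theorem \ref{main}(i). Multiples of admissible exponents are admissible, and both $|A(f)|$ and $r(f)$ are at most $6|\chi|$. So the upper bound follows from Lemma \ref{adm} and Theorem \ref{main}(ii).
\end{proof}

\begin{rmk}
If $r(f)=1$, then every $n$ is admissible, because $A(f)$ acts freely on the prongs. In that case every $n\ge C(1+1/\ell)$ works, with no dependence on the surface.
\end{rmk}

We end with the examples. Clay, Mangahas and Margalit \cite{CMM} already found a pseudo-Anosov class for which the normal closure of a power depends on the parity of the exponent.

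\begin{thm}
Each of the following holds for infinitely many closed surfaces $S$.
\begin{enumerate}
\item[\rm(a)] There are $f$ with $\ell(f)$ arbitrarily large and $n(f)\ge|\chi|/2-1$.
\item[\rm(b)] There are $f$ with $\ell(f)$ arbitrarily large, with every exponent admissible, and with $n(f)\ge c\log|\chi|$.
\end{enumerate}
\end{thm}

\begin{proof}
We use a standard consequence of hyperbolicity. Let $w$ be pseudo-Anosov, with fixed points $w^\pm$ at infinity, and let $tw^+\ne w^-$. Then $f=tw^N$ is pseudo-Anosov for large $N$. Both $\ell(f)$ and the length for which $L_f$ and $L_w$ run together tend to infinity with $N$.

(a) Let $p$ be an odd prime, and let $S$ be a cyclic cover of degree $p$ of the genus two surface, with deck generator $\sigma$. Then $|\chi|=2p$. The genus two mapping class group maps onto $Sp(4,\Z_p)$. So some class lifts to $t$ with $t\sigma t^{-1}=\sigma^a$, where $a$ is a primitive root modulo $p$. Let $w$ be a lifted pseudo-Anosov class commuting with $\sigma$. After multiplying $t$ by another such class if necessary, we have $tw^+\ne w^-$. For $f=tw^N$, the normal closure of $f^n$ contains $[f^n,\sigma]=\sigma^{a^n-1}$. So $n(f)\ge p-1$.

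(b) For $k\ge3$, the group $\Z_2\wr\Z_k$ has two generators, so it is the deck group of a cover $S$ of the genus two surface. Here $|\chi|=k2^{k+1}$. Let $e_1,\dots,e_k$ be the basis of $\Z_2^k$, let $t$ be the shift, and put $V=\langle e_1,\dots,e_{k-1}\rangle$.

The surface $S/V$ has genus $2k+1$. By Masur and Smillie \cite{MS}, it carries a pseudo-Anosov map with exactly three singular points, having $3$, $5$ and $8k-2$ prongs. A power of it lifts to a class $w$ commuting with $V$. The group $A(w)$ acts freely on a set of $3|V|$ prongs and on a set of $5|V|$ prongs, so $A(w)=V$. If $tw^+=w^-$, then $t\in E(w)$ and $t^2\in V$, which is false. So we may take $f=tw^N$.

Elements of $A(f)$ move the points of $L_f$ by $O(1)$. For large $N$, Theorem \ref{overlap} applied to conjugates of $w$ shows that they lie in $A(w)=V$. Thus $A(f)$ is a shift invariant subgroup of $V$, and so is trivial. Every exponent is therefore admissible. But for $1\le n<k$, the normal closure of $f^n$ contains the involution $[f^n,e_1]=e_{n+1}e_1$. So $n(f)\ge k$.
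\end{proof}

\begin{thebibliography}{99}

\bibitem{Ao} \textbf{T Aougab}, \emph{Uniform hyperbolicity of the graphs of curves}, Geom. Topol. 17 (2013) 2855--2875

\bibitem{BKSW} \textbf{H Baik}, \textbf{E Kin}, \textbf{H Shin}, \textbf{C Wu}, \emph{Asymptotic translation lengths and normal generation for pseudo-Anosov monodromies of fibered 3--manifolds}, arXiv:1909.00974

\bibitem{Bors} \textbf{A Bors}, \emph{A bound on element orders in the holomorph of a finite group}, arXiv:1510.02014

\bibitem{CMM} \textbf{M Clay}, \textbf{J Mangahas}, \textbf{D Margalit}, \emph{Right-angled Artin groups as normal subgroups of mapping class groups}, Compos. Math. 157 (2021) 1807--1852

\bibitem{DGO} \textbf{F Dahmani}, \textbf{V Guirardel}, \textbf{D Osin}, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156

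\bibitem{FLM} \textbf{B Farb}, \textbf{C Leininger}, \textbf{D Margalit}, \emph{The lower central series and pseudo-Anosov dilatations}, Amer. J. Math. 130 (2008) 799--827

\bibitem{FM} \textbf{B Farb}, \textbf{D Margalit}, \emph{A primer on mapping class groups}, Princeton University Press (2012)

\bibitem{Fuj} \textbf{K Fujiwara}, \emph{Subgroups generated by two pseudo-Anosov elements in a mapping class group. II. Uniform bound on exponents}, arXiv:0908.0995

\bibitem{GT} \textbf{V Gadre}, \textbf{C-Y Tsai}, \emph{Minimal pseudo-Anosov translation lengths on the complex of curves}, Geom. Topol. 15 (2011) 1297--1312

\bibitem{HPW} \textbf{S Hensel}, \textbf{P Przytycki}, \textbf{R Webb}, \emph{1--slim triangles and uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. 17 (2015) 755--762; arXiv:1301.5577

\bibitem{LM} \textbf{J Lanier}, \textbf{D Margalit}, \emph{Normal generators for mapping class groups are abundant}, Comment. Math. Helv. 97 (2022) 1--59

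\bibitem{Long} \textbf{D Long}, \emph{A note on the normal subgroups of mapping class groups}, Math. Proc. Camb. Phil. Soc. 99 (1986) 79--87

\bibitem{Mas} \textbf{H Masur}, \emph{Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. 53 (1986) 307--314

\bibitem{MM} \textbf{H Masur}, \textbf{Y Minsky}, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999) 103--149

\bibitem{MS} \textbf{H Masur}, \textbf{J Smillie}, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. 68 (1993) 289--307

\bibitem{Webb} \textbf{R Webb}, \emph{Combinatorics of tight geodesics and stable lengths}, Trans. Amer. Math. Soc. 367 (2015) 7323--7342

\bibitem{Wh} \textbf{K Whittlesey}, \emph{Normal all pseudo-Anosov subgroups of mapping class groups}, Geom. Topol. 4 (2000) 293--307

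\end{thebibliography}
\end{document}
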